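\documentclass[12pt]{article}
\usepackage[a4paper, total={17cm,25cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathcal{E}}
\newcommand{\Con}{\mathcal{C}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Poncelet polygons, transfer matrices, and Pell's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A short elementary proof is given of the theorem of Dragovi\'c and Radnovi\'c which describes the caustics of $n$-periodic and $n$-elliptic periodic billiard trajectories within an ellipse. A product of $n$ explicit $2\times2$ matrices is attached to $n$ consecutive segments of a trajectory. When the trajectory closes up to a symmetry, half of the trace of that product is the extremal polynomial which solves Pell's equation, and two values of this polynomial give the symmetry. The proof rests on one quadratic identity and on the fact that a bounded polynomial is constant. Elliptic integrals, Abel's theorem, the Riemann--Roch theorem and the Poncelet theorem are not used. All six cases of the theorem are obtained at once, each in its polynomial, determinantal and divisor form.
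\end{abstract}

MSC2020: 37C83, 14H70 (41A10, 37J70)

Key words: elliptical billiards, Poncelet polygons, elliptic periodic trajectories, Pell's equation, Cayley-type conditions, transfer matrices.

\tableofcontents

\section{Introduction}

In \cite{DR19a}, Dragovi\'c and Radnovi\'c determined the caustics for which the billiard trajectories within an ellipse are $n$-periodic, and those for which they are $n$-periodic only in elliptic coordinates. Their answer has six cases. In each case it is expressed in three ways: by a polynomial equation, by the vanishing of a Hankel determinant, and by an equivalence of divisors on a cubic curve \cite[Theorems 2.2, 2.3, 2.7, 2.8, 3.1, 3.3]{DR19a}. Taken together, the cases say that a trajectory is $n$-periodic in elliptic coordinates exactly when Pell's equation $p^2-Pq^2=1$, with an explicit quartic $P$, has a solution with $\deg p=n$ \cite[Corollary 3.4]{DR19a}. Our aim is to prove all of this directly from the reflection law.

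The closure condition for polygons inscribed in one conic and circumscribed about another goes back to Cayley \cite{Cay53}. Halphen related it to continued fractions \cite{Hal88}, Lebesgue gave a geometric account based on a cubic curve \cite{Leb21}, and Griffiths and Harris gave the standard modern proof \cite{GH78}. The link with Pell's equation was studied in \cite{BZ13} and, for billiards in any dimension, in \cite{RR14,DR19b}. The derivations known to us first identify the dynamics with a translation on an elliptic curve or a Jacobian. In \cite{DR19a} this is done by integrating a differential along the trajectory in elliptic coordinates, counting the oscillations of those coordinates, and applying Abel's theorem. Bases of Riemann--Roch spaces then lead, case by case, to the determinants and finally to the polynomials.

Here that identification is not needed. The two Cartesian coordinates of a trajectory satisfy the same linear recurrence, for two different values of a parameter $s$. We show that the transfer matrix $M(s)$ of the recurrence has the form $pI+qL$, for a certain matrix $L$ with $\tr L=0$ and $\det L=-P$, exactly when the trajectory closes up to a symmetry. Pell's equation is then the identity $\det M=1$. Neither the type of the caustic nor the parity of $n$ enters this argument.

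Several ingredients are known. The relation between billiards in ellipsoids and second order difference operators is due to Veselov \cite{Ves88}, see also \cite{MV91}. Lemma \ref{lem:invariance} below is a reformulation of the $2\times2$ Lax representation of Fedorov \cite{Fed01}, see also \cite[Theorem 3.1]{JJ15}; in those papers it serves to linearize the dynamics on a Jacobian. The description of the automorphs of a binary quadratic form by Pell's equation is classical \cite{Gau01}, and the polynomial Pell equation goes back to Abel \cite{Abe26}. That half of the trace of a periodic transfer matrix solves such an equation is familiar from the theory of Jacobi matrices, see \cite{SY92}. The algebra which leads from Pell's equation to its factorized and determinantal forms follows \cite{Hal88,RR14,DR19a}, and we only arrange it so that no cases arise. The contribution of this paper is the direct proof of Theorem \ref{th:pell}, in particular the step from a solution of Pell's equation to the closure of the trajectory. The ingredients just listed are proved below in the form in which they are used.

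\subsubsection*{Organization of the paper}
Section \ref{sec:billiard} fixes the notation and introduces the transfer matrix, together with a quadratic form which it carries along the trajectory. Section \ref{sec:pell} proves the criterion in terms of Pell's equation. Section \ref{sec:forms} rewrites it in the three forms mentioned above, and Section \ref{sec:cases} lists the six cases and matches them with the statements of \cite{DR19a}.

\section{Elliptical billiards and transfer matrices}\label{sec:billiard}

\subsection{Caustics and elliptic periodic trajectories}

Let $a>b>0$. Consider the confocal conics
\[
\Con_z\ :\ \frac{x^2}{a-z}+\frac{y^2}{b-z}=1,
\]
and the ellipse $\E=\Con_0$. Throughout, we fix a billiard trajectory within $\E$ with a non-degenerate caustic $\Con_\lambda$. This means that $0<\lambda<a$, $\lambda\ne b$, and the lines containing the segments of the trajectory are tangent to $\Con_\lambda$, possibly at infinity. The caustic is an ellipse if $\lambda<b$ and a hyperbola if $\lambda>b$. We set
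\[
P(s)=s\Big(s-\frac1a\Big)\Big(s-\frac1b\Big)\Big(s-\frac1\lambda\Big).
\]

Let $(x_k,y_k)$ be the vertices of the trajectory, and $(u_k,v_k)$ the unit velocity with which the particle leaves the $k$-th vertex. By the reflection law, the sum of the two velocities at a vertex is tangent to $\E$ and their difference is normal to $\E$. Thus
\begin{equation}\label{eq:billiard}
\begin{aligned}
x_{k+1}&=x_k+\ell_ku_k, &\qquad u_{k+1}&=u_k-\mu_k x_{k+1}/a,\\
y_{k+1}&=y_k+\ell_kv_k, & v_{k+1}&=v_k-\mu_k y_{k+1}/b,
\end{aligned}
\end{equation}
with some $\ell_k>0$ and $\mu_k>0$.

The \emph{elliptic coordinates} of a point $(x,y)$ are the two roots $z$ of the polynomial
$(a-z)(b-z)-(b-z)x^2-(a-z)y^2$. They carry the same information as the pair $(x^2,y^2)$.

\begin{definition}[\cite{RR14,DR19a}]
A trajectory is \emph{$n$-elliptic periodic} if the motion, written in elliptic coordinates, repeats itself after $n$ reflections.
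\end{definition}

For such a trajectory, $(x_n+tu_n)^2=(x_0+tu_0)^2$ and $(y_n+tv_n)^2=(y_0+tv_0)^2$ for all small $t>0$. Hence there are signs $\varepsilon_a,\varepsilon_b\in\{1,-1\}$ such that
\begin{equation}\label{eq:closes}
(x_n,u_n)=\varepsilon_a(x_0,u_0),\qquad (y_n,v_n)=\varepsilon_b(y_0,v_0).
\end{equation}
Conversely, if \eqref{eq:closes} holds, then shifting the trajectory by $n$ reflections amounts to applying the symmetry $(x,y)\mapsto(\varepsilon_ax,\varepsilon_by)$ of $\E$, so the trajectory is $n$-elliptic periodic. It is $n$-periodic exactly when $\varepsilon_a=\varepsilon_b=1$. The coordinate axes are not tangent to $\Con_\lambda$, so the vectors $(x_0,u_0)$ and $(y_0,v_0)$ are non-zero, and the signs in \eqref{eq:closes} are unique.

\subsection{The transfer matrix and an invariant quadratic form}

Matrices act on columns, which we write as rows in the text. For $n\ge1$ put
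\[
T_k(s)=\begin{pmatrix}1&0\\-\mu_ks&1\end{pmatrix}\begin{pmatrix}1&\ell_k\\0&1\end{pmatrix},
\qquad
M(s)=T_{n-1}(s)\cdots T_0(s).
\]
Then $\det M=1$, and the equations \eqref{eq:billiard} give
\begin{equation}\label{eq:Mvalues}
M\Big(\frac1a\Big)\binom{x_0}{u_0}=\binom{x_n}{u_n},
\qquad
M\Big(\frac1b\Big)\binom{y_0}{v_0}=\binom{y_n}{v_n}.
\end{equation}
Multiplying the constant terms of the factors, and then their leading terms, we get
\begin{equation}\label{eq:Mends}
M(0)=\begin{pmatrix}1&*\\0&1\end{pmatrix},
\qquad
M(s)=s^n\begin{pmatrix}0&0\\ {*}&\gamma\end{pmatrix}+\text{lower terms},
\qquad
\gamma=\prod_{k=0}^{n-1}(-\mu_k\ell_k)\neq0.
\end{equation}

Next, let $X_k=x_k\eta-u_k\xi$ and $Y_k=y_k\eta-v_k\xi$, and define a quadratic form in $(\xi,\eta)$:
\begin{equation}\label{eq:F}
\begin{aligned}
F_k(\xi,\eta)&=(as-1)(bs-1)\left[\eta^2-\frac{X_k^2}{a-1/s}-\frac{Y_k^2}{b-1/s}\right]\\
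&=(as-1)(bs-1)\eta^2-s(bs-1)X_k^2-s(as-1)Y_k^2.
\end{aligned}
\end{equation}
The square bracket is the homogeneous equation of the conic $\Con_{1/s}$, restricted to the $k$-th line of the trajectory. The vector $(\xi,\eta)=(-t,1)$ corresponds to the point $(x_k+tu_k,\,y_k+tv_k)$.

\begin{lemma}\label{lem:invariance}
We have $F_{k+1}\circ T_k=F_k$, and therefore $F_n\circ M=F_0$.
\end{lemma}

\begin{proof}
Let $(\xi',\eta')=T_k(\xi,\eta)$, so that $\xi'=\xi+\ell_k\eta$ and $\eta'-\eta=-\mu_ks\xi'$. Write $(x,y)$ for $(x_{k+1},y_{k+1})$. The values $X=X_k(\xi,\eta)$ and $X'=X_{k+1}(\xi',\eta')$ satisfy
\[
X=x\eta-u_k\xi',\qquad X'=x\eta'-u_{k+1}\xi',\qquad
X'-X=(\eta'-\eta)\,\frac xa\Big(a-\frac1s\Big),
\]
and similarly for $Y$, $Y'$. So the square bracket in \eqref{eq:F} changes by $\eta'-\eta$ times
\begin{multline*}
\eta+\eta'-\frac xa(X+X')-\frac yb(Y+Y')\\
=(\eta+\eta')\Big(1-\frac{x^2}a-\frac{y^2}b\Big)
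+\xi'\Big(\frac xa(u_k+u_{k+1})+\frac yb(v_k+v_{k+1})\Big).
\end{multline*}
This is zero, since $(x,y)$ lies on $\E$ and the sum of the two velocities is tangent to $\E$ there.
\end{proof}

\begin{lemma}\label{lem:L}
There are a constant $\kappa\ne0$ and a real polynomial matrix $L(s)$ such that
\[
F_0(e)=\kappa\det(Le,e)\ \text{ for all vectors } e,\qquad \tr L=0,\qquad \det L=-P.
\]
\end{lemma}

\begin{proof}
Write $F_0=U\xi^2+2V\xi\eta+W\eta^2$, and put
\[
\kappa=bx_0u_0+ay_0v_0,\qquad L=\frac1\kappa\begin{pmatrix}V&W\\-U&-V\end{pmatrix}.
\]
Here $\kappa\neq0$, because a chord is not tangent to $\E$. It only remains to check that $V^2-UW=\kappa^2P$. The form $F_0$ is quadratic in $s$, with leading coefficient $2\kappa\xi\eta-(bu_0^2+av_0^2)\xi^2$. Hence $V^2-UW$ is a quartic with leading coefficient $\kappa^2$. It vanishes at $s=0$, $1/a$, $1/b$, where $F_0$ is a multiple of $\eta^2$, $X_0^2$, $Y_0^2$ respectively. It also vanishes at $s=1/\lambda$, since the line is tangent to $\Con_\lambda$.
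\end{proof}

Thus the non-zero vectors on which $F_0$ vanishes are the eigenvectors of $L$. At the roots of $P$ the matrix $L$ is nilpotent, so it sends these vectors to zero. In particular,
\begin{equation}\label{eq:kernel}
L(0)\binom10=0,\qquad L\Big(\frac1a\Big)\binom{x_0}{u_0}=0,\qquad L\Big(\frac1b\Big)\binom{y_0}{v_0}=0.
\end{equation}

\section{Pell's equation and conditions for periodicity}

\subsection{The transfer matrix and Pell's equation}\label{sec:pell}

\begin{theorem}\label{th:pell}
Let $n\geq1$ and $\varepsilon_a,\varepsilon_b\in\{1,-1\}$. The trajectory satisfies \eqref{eq:closes} if and only if there are real polynomials $p$, $q$ such that
\begin{equation}\label{eq:pell}
p^2-Pq^2=1,\qquad \deg p=n,\qquad p(0)=1,\quad p(1/a)=\varepsilon_a,\quad p(1/b)=\varepsilon_b.
\end{equation}
In that case, $p=\frac12\tr M$.
\end{theorem}

\begin{proof}
Suppose that
\begin{equation}\label{eq:key}
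M=pI+qL
\end{equation}
for some real polynomials $p$, $q$. Then $p=\frac12\tr M$, so $\deg p=n$ and $p(0)=1$ by \eqref{eq:Mends}. Taking determinants gives $p^2-Pq^2=1$. By \eqref{eq:Mvalues} and \eqref{eq:kernel},
\[
(x_n,u_n)=p(1/a)\,(x_0,u_0),\qquad (y_n,v_n)=p(1/b)\,(y_0,v_0).
\]
It is therefore enough to derive \eqref{eq:key} from \eqref{eq:closes}, and to derive it, with the given $p$, from \eqref{eq:pell}.

\smallskip
\emph{Assume \eqref{eq:closes}.} Then $F_n=F_0$, so $F_0\circ M=F_0$ by Lemma \ref{lem:invariance}. Since $\det M=1$, this reads $\det(M^{-1}LMe,e)=\det(Le,e)$ for all $e$. A traceless matrix $A$ is determined by the form $\det(Ae,e)$, so $M$ commutes with $L$. A $2\times2$ matrix which commutes with a non-scalar matrix is a linear combination of that matrix and $I$. Hence \eqref{eq:key} holds with real rational functions $p$, $q$. Both $p=\frac12\tr M$ and $qL=M-pI$ are polynomial. Moreover, $L(s)\ne0$ for every complex $s$, because $\det L=-P$ has no double root. So $q$ has no poles, and it is a polynomial.

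\smallskip
\emph{Assume \eqref{eq:pell}.} We compare $M$ with $N=pI+qL$ for real $s\to+\infty$. We write $f\asymp g$ if $|f/g|$ stays between two positive constants.

The conic $\Con_{1/s}$ tends to $\E$, so it meets the $k$-th line at two points which tend to the ends of the $k$-th segment. In other words, $F_k$ vanishes exactly on the multiples of two real vectors $e_k^\pm(s)$, continuous in $s$, with
\[
e_k^+\to(0,1),\qquad e_k^-\to(-\ell_k,1).
\]
By Lemma \ref{lem:invariance}, $M$ maps the two lines on which $F_0$ vanishes to the two lines on which $F_n$ vanishes. By \eqref{eq:Mends}, $s^{-n}Me_0^+\to(0,\gamma)$, which shows that $Me_0^+$ is a multiple of $e_n^+$ and not of $e_n^-$. Therefore
\[
Me_0^\pm=\rho_\pm e_n^\pm,\qquad \rho_+\asymp s^n,\qquad \rho_-\asymp s^{-n},
\]
where the last estimate holds because $\det M=1$ gives $\rho_+\rho_-\to\ell_0/\ell_n$.

The vectors $e_0^\pm$ are eigenvectors of $L$, with eigenvalues $\pm\omega$, where $\omega^2=P$. Replacing $q$ by $-q$ if necessary, we may assume that $q\omega$ and $p$ have the same sign for large $s$. Since $p^2-q^2\omega^2=1$, we get
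\[
Ne_0^\pm=(p\pm q\omega)e_0^\pm,\qquad p+q\omega\asymp s^n,\qquad p-q\omega\asymp s^{-n}.
\]

As $\det N=1$, the matrix $K=MN^{-1}$ is polynomial, and
\[
Ke_0^\pm=\frac{\rho_\pm}{p\pm q\omega}\,e_n^\pm .
\]
The right-hand sides are bounded, and $e_0^+$, $e_0^-$ converge to a basis. So $K$ is bounded as $s\to+\infty$, and thus it is constant. In the limit, the relation with the upper sign shows that $(0,1)$ is an eigenvector of $K$. Also, $K$ fixes $(1,0)$, because $M(0)$ and $N(0)$ do so by \eqref{eq:Mends} and \eqref{eq:kernel}. Since $\det K=1$, we conclude that $K=I$, which is \eqref{eq:key}.
\end{proof}

Condition \eqref{eq:pell} involves only $a$, $b$, $\lambda$. So if one trajectory with the caustic $\Con_\lambda$ satisfies \eqref{eq:closes}, then all of them do. This is the Poncelet theorem for the elliptical billiard.

\begin{example}
For $n=2$ we have
\[
\tr M=2-(\mu_0+\mu_1)(\ell_0+\ell_1)s+\mu_0\mu_1\ell_0\ell_1s^2.
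\]
The rhombus through $(\sqrt a,0)$, $(0,\sqrt b)$, $(-\sqrt a,0)$, $(0,-\sqrt b)$ satisfies \eqref{eq:closes} with $\varepsilon_a=\varepsilon_b=-1$. It has $\ell_0=\ell_1=\sqrt{a+b}$, $\mu_0=2b/\ell_0$, $\mu_1=2a/\ell_0$. Thus $p=1-2(a+b)s+2abs^2$, and
\[
p^2-1=4s(as-1)(bs-1)(abs-a-b).
\]
This gives the well-known caustic $\lambda=ab/(a+b)$.
\end{example}

\subsection{Factorized equations, Cayley-type determinants, and divisors}\label{sec:forms}

The rest of the proof is algebra, and does not involve the billiard. Fix $n\ge2$ and signs $\varepsilon_a$, $\varepsilon_b$, and define $\varepsilon_\lambda$ by $\varepsilon_a\varepsilon_b\varepsilon_\lambda=(-1)^n$. Let $\Delta(z)=(a-z)(b-z)(\lambda-z)$. With $c$ running over $\{a,b,\lambda\}$, put
\[
S(s)=\prod_{\varepsilon_c=-1}\Big(s-\frac1c\Big),\qquad S^*=\frac PS,\qquad
R(z)=\prod_{\varepsilon_c=-1}(c-z),\qquad R^*=\frac\Delta R.
\]
The degrees of $S$ and $S^*$ have the parity of $n$, the sign of $S(0)$ is $(-1)^n$, and $S^*(0)=0$. Exactly one of $R$, $R^*$ has degree at most $1$; call it $d$. Set
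\[
h(z)=\frac{\sqrt{\Delta(z)}}{d(z)}=h_0+h_1z+h_2z^2+\dots,\qquad r=\Big\lfloor\frac{n-\deg d}2\Big\rfloor.
\]
On the cubic curve $w^2=\Delta(z)$, let $Q_0=(0,\sqrt{\Delta(0)})$ and $Q_c=(c,0)$, and let $Q_\infty$ be the point at infinity. Put $Q=Q_c$ if $d=c-z$, and $Q=Q_\infty$ if $d=1$.

\begin{theorem}\label{th:forms}
The following conditions are equivalent:
\begin{itemize}
\item[(i)] the trajectory satisfies \eqref{eq:closes};
\item[(ii)] $Sf^2-S^*g^2=(-1)^n$ for some real polynomials $f$, $g$ with $\deg(Sf^2)=n$;
\item[(iii)] $\det(h_{i-j})=0$, where $r+1\le i\le n-1$, $0\le j\le n-r-2$, and an empty determinant equals $1$;
\item[(iv)] $nQ_0\sim(n-1)Q_\infty+Q$.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Leftrightarrow$(ii). By Theorem \ref{th:pell}, we may replace (i) by \eqref{eq:pell}. Given \eqref{eq:pell}, the polynomials $p+1$ and $p-1$ are coprime, and their product is $Pq^2$. So the roots of odd multiplicity of $p\pm1$ are those roots of $P$ at which $p=\mp1$. Their number has the parity of $n$, which forces $p(1/\lambda)=\varepsilon_\lambda$. Hence
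\begin{equation}\label{eq:split}
p+1=2(-1)^nSf^2,\qquad p-1=2(-1)^nS^*g^2
\end{equation}
with real $f$, $g$. Here the first sign is found by setting $s=0$, and the second by comparing leading coefficients. Subtraction gives (ii). Conversely, given (ii), the two formulae \eqref{eq:split} define the same polynomial $p$, and \eqref{eq:pell} holds with $q=2fg$.

\smallskip
We now show that each of (ii), (iii), (iv) is equivalent to the existence of polynomials $\varphi(z)$, $\psi(z)$, not both zero, such that
\begin{equation}\label{eq:pade}
\deg(d\varphi^2)\le n,\qquad \deg\Big(\frac\Delta d\psi^2\Big)\le n,\qquad \varphi-h\psi=O(z^n)\ \text{ as } z\to0.
\end{equation}

(iii)$\Leftrightarrow$\eqref{eq:pade}. The degree bounds mean that $\deg\varphi\le r$ and $\deg\psi\le n-r-2$. So \eqref{eq:pade} asks for $\psi\neq0$ such that the coefficients of $z^{r+1},\dots,z^{n-1}$ in $h\psi$ vanish. This is a square linear system with the matrix $(h_{i-j})$. The matrix is real, so it does not matter whether $\varphi$, $\psi$ are taken real or complex.

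\smallskip
(ii)$\Leftrightarrow$\eqref{eq:pade}. In (ii) we may write $\pm1$ instead of $(-1)^n$, since the sign is forced at $s=0$. Substitute $s=1/z$ and multiply by $z^n$. The two terms become $R$ and $R^*$ times squares of real polynomials. Thus (ii) is equivalent to the existence of real $\varphi$, $\psi$, with the degree bounds of \eqref{eq:pade}, such that
\begin{equation}\label{eq:norm}
d\,(\varphi-h\psi)(\varphi+h\psi)=d\varphi^2-\frac\Delta d\psi^2=\pm z^n,\qquad \varphi(0)\ne0.
\end{equation}
The condition $\varphi(0)\ne0$ expresses that the two terms in (ii) have degree exactly $n$.

If \eqref{eq:norm} holds, one of the factors $\varphi\pm h\psi$ does not vanish at $0$, so the other is $O(z^n)$. This is \eqref{eq:pade}, up to the sign of $\psi$. Conversely, if \eqref{eq:pade} holds, then $d\varphi^2-(\Delta/d)\psi^2$ is divisible by $z^n$ and has degree at most $n$. It is non-zero, since the degrees of $d$ and $\Delta/d$ have different parities. After rescaling, it equals $\pm z^n$. Then $\varphi+h\psi$ cannot vanish at $0$, where its value is $2\varphi(0)$.

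\smallskip
(iv)$\Leftrightarrow$\eqref{eq:pade}. The rational functions on the cubic with no finite poles are the functions $\varphi(z)-\psi(z)w$. If $Q$ is finite and a simple pole at $Q$ is allowed, we get the functions $\varphi-\psi w/d$, because multiplication by $d$ turns them into the functions which have no finite poles and vanish at $Q$. Whether $d=1$ or not, the two terms of $\varphi-\psi w/d$ have at $Q_\infty$ poles of orders
\[
\deg(d\varphi^2)-\deg d\qquad\text{and}\qquad \deg\Big(\frac\Delta d\psi^2\Big)-\deg d.
\]
These have different parities, so the poles cannot cancel. Thus \eqref{eq:pade} asks for a non-zero function whose poles are bounded by $(n-1)Q_\infty+Q$ and which vanishes to order at least $n$ at $Q_0$. A function has as many zeros as poles, so this is (iv).
\end{proof}

\subsection{Periodic and elliptic periodic trajectories: the six cases}\label{sec:cases}

\begin{corollary}\label{cor:elliptic}
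A trajectory with the caustic $\Con_\lambda$ is $n$-elliptic periodic if and only if $p^2-Pq^2=1$ has a real solution with $\deg p=n$ and $\deg q=n-2$. This holds if and only if the trajectory is $2n$-periodic.
\end{corollary}

\begin{proof}
Any solution has $p=\pm1$ at the roots of $P$, and we may change the sign of $p$ so that $p(0)=1$. Hence the first statement follows from Theorem \ref{th:pell}. The same equation is condition (ii) of Theorem \ref{th:forms} for $2n$ reflections and $\varepsilon_a=\varepsilon_b=1$.
\end{proof}

Write $s_c=s-1/c$. As in \cite{DR19a}, let $B_j$, $C_j$, $D_j$ be the Taylor coefficients at $z=0$ of $\sqrt\Delta$, $\sqrt\Delta/(\lambda-z)$, $\sqrt\Delta/(b-z)$ respectively. Let $H_m(B_k)=\det(B_{k+i+j})_{0\le i,j<m}$, and similarly for $C$ and $D$.

\begin{corollary}\label{cor:table}
Let $n\ge2$. Every $n$-elliptic periodic trajectory belongs to exactly one row of the table below. In each row, closure \eqref{eq:closes} with the given signs is equivalent to each of the following: the equation has a real solution in which both terms have degree $n$; the determinant vanishes; $nQ_0\sim(n-1)Q_\infty+Q$. The $n$-periodic trajectories are those of rows 1 and 2.
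\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|l|l|l}
 & n&\text{caustic}&(\varepsilon_a,\varepsilon_b)&\text{equation}&\text{determinant}&Q\\ \hline
1& 2m&\text{either}&(+,+)&f^2-ss_as_bs_\lambda\, g^2=1&H_{m-1}(B_3)&Q_\infty\\
2& 2m+1&\text{ellipse}&(+,+)&s_\lambda f^2-ss_as_b\,g^2=-1&H_m(C_2)&Q_\lambda\\ \hline
3& 2m&\text{ellipse}&(-,-)&s_as_bf^2-ss_\lambda\, g^2=1&H_m(C_1)&Q_\lambda\\
4& 2m&\text{hyperbola}&(-,+)&s_as_\lambda f^2-ss_b\,g^2=1&H_m(D_1)&Q_b\\
5& 2m+1&\text{either}&(-,-)&s_as_bs_\lambda f^2-s\,g^2=-1&H_m(B_2)&Q_\infty\\
6& 2m+1&\text{hyperbola}&(+,-)&s_bf^2-ss_as_\lambda\, g^2=-1&H_m(D_2)&Q_b
\end{array}
\]
\end{corollary}

\begin{proof}
Between $1/a$ and $1/\max\{b,\lambda\}$ we have $P\geq0$, so $p^2\ge1$ and $p$ does not change sign. Recall that $p(1/c)=\varepsilon_c$ for $c=a,b,\lambda$. Hence $\varepsilon_a=\varepsilon_b$ if the caustic is an ellipse. If it is a hyperbola, then $\varepsilon_a=\varepsilon_\lambda$, that is, $\varepsilon_b=(-1)^n$. This leaves the six rows. Their entries are conditions (ii)--(iv) of Theorem \ref{th:forms}, with the columns of the determinant in reverse order.
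\end{proof}

\begin{remark}
Rows 1 and 2 give Theorems 2.2, 2.3 and 3.1 of \cite{DR19a}; for a hyperbola and odd $n$, all the conditions of row 2 fail together, by Theorem \ref{th:forms}. Rows 3--6 give Theorems 2.7, 2.8 and 3.3 of that paper. Case (a) there consists of rows 3 and 5, case (b) of rows 4 and 5, and case (c) is row 6. The divisor conditions take the shape used in \cite{DR19a} by means of the relations $2Q_c\sim2Q_\infty$ and $Q_a+Q_b+Q_\lambda\sim3Q_\infty$, which come from the functions $z-c$ and $w$. Corollary \ref{cor:elliptic} contains Theorem 2.6 and Corollary 3.4 of \cite{DR19a}.
\end{remark}

\begin{remark}
The signs also give the symmetry of the trajectory. It is symmetric about the origin in rows 3 and 5, about the minor axis in row 4, and about the major axis in row 6. In the last sentence of \cite[Theorem 2.7]{DR19a} the two axes should be interchanged. The $6$-periodic trajectory with winding numbers $(6,4)$ drawn in that paper agrees with row 6.
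\end{remark}

\end{document}
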